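\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\wti}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{{\rm loc}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
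\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[An Exact Criterion for Complete Non-Self-Adjointness]{Donoghue-Type $m$-Functions for Unbounded Operator-Valued Potentials: An Exact Criterion for Complete Non-Self-Adjointness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an arbitrary self-adjoint operator, semibounded or not, in a complex, separable Hilbert space. We consider $\tau=-(d^2/dx^2)+A+Q(x)$ on a half-line or on $\bbR$, where the symmetric forms $Q(x)$ are dominated by $w(x,\Lambda)$, with $\Lambda=[\max(A,1)]^{1/2}$ and $w$ a scalar majorant of Kato type. No limit-point assumption is made.

We determine all pairs $(A,w)$ for which the minimal operator is completely non-self-adjoint for every such $Q$. The only obstruction is an explicit configuration of intervals and spectral points of $A$, which we call a cascade. If there is none, the Donoghue-type $m$-function encodes the spectrum, with multiplicities, of every self-adjoint realization. If there is one, two half-line potentials in the class have the same $m$-function and unitarily inequivalent Neumann realizations. For majorants $q(x)\omega(\Lambda^2)$ with $q\in L^p_{\loc}$, the criterion becomes an integral test involving $\omega$, $p$, and the gaps in the spectrum of $A$.
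\end{abstract}

\maketitle

{\scriptsize\tableofcontents}

\section{Introduction}\label{s1}

This paper asks when the Donoghue-type $m$-function of a Schr\"odinger operator with an unbounded operator-valued potential carries all spectral data of that operator. To be specific, let $A$ be any self-adjoint operator in a complex, separable Hilbert space $\cH$, put $\Lambda=[\max(A,1)]^{1/2}$, and consider
\begin{equation}\label{1.1}
\tau=-(d^2/dx^2)I_{\cH}+A+Q(x),\qquad |Q(x)[h,h]|\le C\big\|w(x,\Lambda)^{1/2}h\big\|^2,
\end{equation}
for $x\in(x_0,\infty)$ or $x\in\bbR$. The $Q(x)$ are symmetric forms, $C$ is locally uniform in $x$, and $w$ is a scalar majorant (cf.\ Hypothesis \ref{h2.1}).

Complete non-self-adjointness of minimal differential operators with scalar coefficients goes back to Gilbert \cite{Gi72}. For the associated $m$-functions see Donoghue \cite{Do65} and, in the singular case, \cite{GLNPS}. The work closest to ours is that of Gesztesy, Naboko, Weikard, and Zinchenko \cite{GNWZ}. They prove complete non-self-adjointness for bounded potentials $V(x)=V(x)^*$ with $\|V(\cdot)\|\in L^1_{\loc}$ in the limit-point case \cite[Theorem~6.2]{GNWZ}, and deduce that the Donoghue-type $m$-function encodes the whole spectrum. Unbounded potentials are named there as the next step. Malamud and Neidhardt \cite{MN12} study the Weyl function of \eqref{1.1} for $Q=0$ and $A\ge0$. Behrndt and Rohleder \cite{BR15}, \cite{BR16} derive complete non-self-adjointness of elliptic operators from unique continuation. These works provide sufficient conditions; we obtain a necessary and sufficient one for each pair $(A,w)$.

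We recall the abstract setting. If $H$ is a self-adjoint extension of a densely defined, closed, symmetric operator $\dot H$, and $\cN_i=\ker(\dot H^*-iI)$, then
\begin{equation}\label{1.2}
M^{Do}_{H,\cN_i}(z)=P_{\cN_i}(zH+I)(H-zI)^{-1}\big|_{\cN_i}
=\int_{\bbR}d\Omega^{Do}_{H,\cN_i}(\lambda)\bigg[\frac1{\lambda-z}-\frac{\lambda}{\lambda^2+1}\bigg]
\end{equation}
for $z\in\bbC\backslash\bbR$, where $d\Omega^{Do}_{H,\cN_i}(\lambda)=(\lambda^2+1)\,d(P_{\cN_i}E_H(\lambda)|_{\cN_i})$. One calls $\cN_i$ \emph{generating} if the vectors $g(H)v$, $g\in C_b(\bbR)$, $v\in\cN_i$, span a dense subspace. In that case, by \cite[Theorem~5.6]{GNWZ}, $H$ is unitarily equivalent to multiplication by $\lambda$ in
\begin{equation}\label{1.3}
L^2\big(\bbR;(\lambda^2+1)^{-1}d\Omega^{Do}_{H,\cN_i}(\lambda);\cN_i\big).
\end{equation}

Our principal result, Theorem \ref{t6.1}, states that the half-line minimal operator is completely non-self-adjoint for all $Q$ in \eqref{1.1} if and only if there is no \emph{cascade}. This is a sequence of intervals $I_1,I_2,\dots\subset[x_0,\infty)$, each to the left of its predecessor, together with points $\mu_k\uparrow\infty$ of $\sigma(\Lambda)$, such that
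\begin{equation}\label{1.4}
\sup_k\,(\mu_{k+1}-\mu_k)|I_k|<\infty,\qquad \inf_k\frac1{\mu_k}\int_{I_k}dx\,w(x,\mu_k)>0.
\end{equation}
Informally, \eqref{1.4} lets the potential transfer a solution from the mode $e^{\mu_kx}$ to the mode $e^{\mu_{k+1}x}$ within $I_k$. The same condition decides whether $\cN_i$ is always generating, and whether the $m$-function determines the Neumann realization up to unitary equivalence. Theorem~6.2 of \cite{GNWZ} is the case $A=0$, $w=1+\|V(x)\|$, in which the limit-point hypothesis now becomes unnecessary.

For $w(x,\mu)=q(x)\omega(\mu^2)$ and $2<p<\infty$, cascades are absent for all $q\in L^p_{\loc}$ precisely when
\begin{equation}\label{1.5}
\int_1^\infty d\lambda\,\frac{\lambda^{1/2}}{\omega(\lambda)^2}\bigg(1+\frac{\dist(\lambda,\sigma(A))}{\omega(\lambda)}\bigg)^{p-2}=\infty.
\end{equation}
Theorem \ref{t6.3} contains this test and its counterparts for all other $p\in[1,\infty]$.

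\begin{remark}\label{r1.1}
Several ideas used below have a history. Convexity methods for uniqueness in Hilbert space are due to Agmon and Nirenberg \cite{AN67}; see also \cite{HP82}. Exponential weights adapted to the coefficients appear in \cite{Ta97} and \cite{KT01}. Counterexamples that pass from one mode to the next go back to Pli\'s \cite{Pl63}; see also Meshkov \cite{Me92} and Filonov \cite{Fi01}. In the absence of gaps, \eqref{1.5} singles out the power $\lambda^{3/4}$, which is familiar from Carleman estimates (cf.\ \cite{Me92}, \cite{Ga18}). The new point is a construction which produces either a suitable weight or a cascade (Lemma \ref{l4.2}), matched by a counterexample for every cascade. In \cite{BR16} the spectral parameter is removed by adding a variable, which would fill the gaps of $\sigma(A)$. We use a countable direct sum instead. \hfill$\diamond$
\end{remark}

Section \ref{s2} defines the operators, and Section \ref{s3} constructs the Weyl--Titchmarsh function. Section \ref{s4} proves uniqueness in the Cauchy problem when there is no cascade, and Section \ref{s5} builds the counterexamples. The principal results are collected in Section \ref{s6}.

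Finally, some notation. Scalar products are linear in the second argument, $E_A(\cdot)$ is the spectral measure of $A$, and $|J|$ is the length of an interval $J$. We abbreviate $L^2(J)=L^2(J;dx;\cH)$ and $L^2=L^2((x_0,\infty))$, with norm $\|\cdot\|_2$, and similarly for Sobolev spaces. For $f,g\in\cH$, $fg^*$ is the operator $h\mapsto(g,h)f$. Constants $C$ may change from line to line.

\section{Basics on Schr\"odinger Operators with Unbounded Operator-Valued Potentials}\label{s2}

The following assumptions are in force throughout.

\begin{hypothesis}\label{h2.1}
$(i)$ $A$ is self-adjoint in $\cH$. We put $\Lambda=[\max(A,1)]^{1/2}$, $\Sigma=\sigma(\Lambda)$, and $P_n=E_A([-n,n])$.\\
$(ii)$ The function $w:[x_0,\infty)\times[1,\infty)\to[1,\infty)$ is measurable in $x$, $w(x,\mu)$ is nondecreasing in $\mu$, and $\mu^{-2}w(x,\mu)$ is nonincreasing in $\mu$.\\
$(iii)$ With $\Theta(J,\mu)=\mu^{-1}\int_Jdx\,w(x,\mu)$, every compact interval $J$ satisfies
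\begin{equation}\label{2.1}
\kappa_J(\nu):=\sup\{\Theta(J',\mu)\,|\,\mu\ge\nu,\ J'\subseteq J\text{ an interval},\ |J'|\le1/\mu\}\underset{\nu\to\infty}{\longrightarrow}0.
\end{equation}
\end{hypothesis}

In particular, $w(\,\cdot\,,\mu)$ is locally integrable, and for $\mu\le\nu$ and $J'\subseteq J$,
\begin{equation}\label{2.2}
\frac\mu\nu\,\Theta(J,\mu)\le\Theta(J,\nu)\le\frac\nu\mu\,\Theta(J,\mu),\qquad
\Theta(J',\mu)\le(\mu|J'|+1)\kappa_J(\mu).
\end{equation}

\begin{definition}\label{d2.2}
$(i)$ Put $W(x)=w(x,\Lambda)^{1/2}\ge I_{\cH}$. The class $\cQ(A,w)$ consists of the forms $Q(x)[f,h]=(W(x)f,B(x)W(x)h)$, $f,h\in\dom(\Lambda)$, where $B(x)=B(x)^*\in\cB(\cH)$ is weakly measurable and locally essentially bounded.\\
$(ii)$ A \emph{cascade} for $(A,w)$ consists of intervals $I_k=[a_k,b_k]\subset[x_0,\infty)$ with $b_{k+1}\le a_k$, and a strictly increasing, unbounded sequence $\mu_k\in\Sigma$, satisfying \eqref{1.4}.
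\end{definition}

Condition \eqref{2.1} makes $Q$ locally form bounded with relative bound zero:

\begin{lemma}\label{l2.3}
If $|J|\ge1/\nu$, $v\in W^{1,2}(J)$, and $\Lambda v\in L^2(J)$, then, with norms in $L^2(J)$,
\begin{equation}\label{2.3}
\|Wv\|_2^2\le3\kappa_J(\nu)\big(\|v'\|_2^2+\|\max(\Lambda,\nu)v\|_2^2\big).
\end{equation}
\end{lemma}

\begin{proof}
For $\mu\ge\nu$, divide $J$ into intervals $J'$ of length between $1/(2\mu)$ and $1/\mu$. A scalar function $f$ obeys $\max_{J'}|f|^2\le3\mu^{-1}\int_{J'}(|f'|^2+\mu^2|f|^2)$. Hence $\int_Jw(\,\cdot\,,\mu)|f|^2\le3\kappa_J(\nu)\int_J(|f'|^2+\mu^2|f|^2)$. For $\mu<\nu$ use $w(x,\mu)\le w(x,\nu)$. The spectral theorem now yields \eqref{2.3}.
\end{proof}

For compact $J$, let $\cE(J)$ be the Banach space of all $u\in C(J;\cH)$ with $\Lambda u\in L^2(J)$ and $E_A((1,\infty))u\in W^{1,2}(J)$. By Lemma \ref{l2.3}, $W:\cE(J)\to L^2(J)$ is bounded. We write $u\in\cE_{\loc}$ if $u\in\cE(J)$ for all compact $J\subset[x_0,\infty)$.

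For $u\in\cE(J)$ and $g\in L^2(J)$, the equation $-u''+Au=Wg$ means that
\begin{equation}\label{2.4}
P_nu\in W^{2,1}(J),\qquad -(P_nu)''+AP_nu=WP_ng\ \text{ a.e., for all } n.
\end{equation}
Since $W\ge I$, this covers every right-hand side in $L^2(J)$. The equation $\tau u=Wg$ stands for $-u''+Au=W(g-BWu)$, and $u'(x_0)=h$ stands for $(P_nu)'(x_0)=P_nh$ for all $n$. We define operators in $L^2$ by
\begin{align*}
&Tu=\tau u,\qquad \dom(T)=\{u\in L^2\cap\cE_{\loc}\,|\,\tau u\in L^2\},\\
&T_N=T\big|_{\{u'(x_0)=0\}},\qquad T_0=T\big|_{\{u(x_0)=u'(x_0)=0\}}.
\end{align*}
We refer to $T_0$ as the \emph{minimal operator}. In the setting of \cite{GNWZ} it is the operator $H_{+,\min}$. We impose no condition at infinity, so $T_0$ need not be symmetric. It is called \emph{completely non-self-adjoint} if no restriction of $T_0$ is a self-adjoint operator in a nonzero closed subspace of $L^2$.

A \emph{realization} of $\tau$ is a self-adjoint operator $H\subseteq T$, and a \emph{Neumann realization} is one with $H\subseteq T_N$.

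If $u,v\in\dom(T)$ and one of them has bounded support, Green's formula reads
\begin{equation}\label{2.5}
(Tu,v)-(u,Tv)=\lim_{n\to\infty}\big[((P_nu)'(x_0),v(x_0))-(u(x_0),(P_nv)'(x_0))\big].
\end{equation}
Indeed, integrate by parts with $P_nu$ and $P_nv$. The potential contributes $(BWu,P_nWv)-(P_nWu,BWv)$, which tends to zero. If $Q(x)$ is a uniformly bounded operator for large $x$, no support condition is needed, since then $P_nu,P_nv\in W^{2,2}$ near infinity.

The next lemma uses Kato's resolvent formula for factored perturbations \cite{Ka66}.

\begin{lemma}\label{l2.4}
Let $Q\in\cQ(A,w)$ and $J=[x_0,R]$.\\
$(i)$ Let $z=\pm it$ with $t$ large. For $g\in L^2(J)$ there is a solution $r\in\cE(J)\cap W^{1,2}(J)$ of $(\tau-z)r=Wg$, $r'(x_0)=0$, which depends linearly and boundedly on $g$.\\
$(ii)$ If $Q(x)$ is a uniformly bounded operator for $x>R$, then $T_N$ is self-adjoint.
\end{lemma}

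\begin{proof}
We may assume $Q=0$ for $x>R$, and we regard $W$ as vanishing there. The resolvent $G$ at $z$ of the Neumann operator with $Q=0$ has the kernel
\[
(2k)^{-1}\big[e^{-k|x-x'|}+e^{-k(x+x'-2x_0)}\big],\qquad k=(A-z)^{1/2},\quad \Re (k)\ge0.
\]
On the spectral subspace $A>\nu^2$, $G$ is the resolvent of a positive form. By \eqref{2.3}, $\|WGW\|\le3\kappa_J(\nu)$ there, and $G$ and $GW$ map boundedly into the form domain.

On the subspace $A\le\nu^2$ we use $|k|^2\ge t$ and $2|k|\Re(k)\ge t$, which hold at every spectral point. The kernel is bounded by $t^{-1/2}$ and its $x$-derivative by $1$, and its $L^2$-norm in either variable is bounded uniformly in the spectral point. So on this subspace $G$ maps $L^2$ into continuous functions and $L^1$ into $L^2\cap C^1$, and $\|WGW\|\le t^{-1/2}\int_Jw(\,\cdot\,,\nu)$.

Choose $\nu$, and then $t$, so that $\|BWGW\|\le1/2$. For $f\in L^2$,
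\[
r=Gf+GW(I+BWGW)^{-1}(g-BWGf)\in L^2\cap\cE_{\loc}
\]
solves $(\tau-z)r=f+Wg$, $r'(x_0)=0$. Taking $f=0$ proves $(i)$. Taking $g=0$ shows that $T_N\mp it$ are onto. As $T_N$ is symmetric by \eqref{2.5}, $(ii)$ follows.
\end{proof}

\begin{lemma}\label{l2.5}
Let $Q\in\cQ(A,w)$.\\
$(i)$ For $h\in\cH$ there is $\psi_0\in\dom(T)$ of bounded support with $\psi_0'(x_0)=-h$, such that $\psi_0$, $T\psi_0$, and $\psi_0(x_0)$ depend linearly and boundedly on $h$.\\
$(ii)$ If $H$ is a realization, then $\dot H=H\cap T_0$ is densely defined, closed, and symmetric.
\end{lemma}

\begin{proof}
We keep the notation of the previous proof. Smooth cutoffs can be applied to solutions in $W^{1,2}(J)$, since $\tau(\chi u)=\chi\tau u-2\chi'u'-\chi''u$.

$(i)$ The function $\varphi=k^{-1}e^{-k(x-x_0)}h$ lies in $\cE(J)\cap W^{1,2}(J)$, and $(\tau-z)\varphi=Wg$ with $g=BW\varphi$. Take $r$ from Lemma \ref{l2.4}\,$(i)$ and put $\psi_0=\chi(\varphi-r)$, where $\chi=1$ near $x_0$ and $\chi=0$ near and beyond $R$.

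$(ii)$ By the closed graph theorem, the restriction map $\dom(H)\to\cE(J)$ is bounded in the graph norm. By \eqref{2.4}, $u(x_0)$ and $(P_nu)'(x_0)$ are then continuous on $\dom(H)$, so $\dot H$ is closed.

By \eqref{2.5}, elements of $\dom(T)$ with compact support in $(x_0,\infty)$ belong to $\dom(H^*)=\dom(H)$. It remains to show that they are dense. Let $\varphi\in C_0^\infty((x_0,R);\ran(P_n))$ and $g=BW\varphi$. Put $g_j=P_jg$ where $w(x,1)\le j$, and $g_j=0$ elsewhere. Then $Wg_j\in L^2(J)$ and $g_j\to g$. Solve $(\tau-z)r_j=W(g-g_j)$ by Lemma \ref{l2.4}\,$(i)$, and take $\chi\in C_0^\infty((x_0,R))$ with $\chi\varphi=\varphi$. Then $\chi(\varphi-r_j)\in\dom(T)$ tends to $\varphi$ in $L^2$.
\end{proof}

From now on $\cN_i$ and $M^{Do}_{H,\cN_i}$ refer to the pair $(\dot H,H)$.

\section{Half-Line Weyl--Titchmarsh Theory}\label{s3}

Let $H$ be a Neumann realization. For $h\in\cH$, $z\in\bbC\backslash\bbR$, and $\psi_0$ as in Lemma \ref{l2.5}\,$(i)$, put
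\begin{equation}\label{3.1}
\gamma(z)h=\psi_0-(H-z)^{-1}(T-z)\psi_0,\qquad m(z)h=(\gamma(z)h)(x_0).
\end{equation}
Thus $\psi=\gamma(z)h$ solves $T\psi=z\psi$, $\psi'(x_0)=-h$, and $m(z)\in\cB(\cH)$ is the Neumann-to-Dirichlet map. If $T_N$ is self-adjoint, this solution is unique. The relation between $m$ and $M^{Do}_{H,\cN_i}$ found in \cite[Sect.~6]{GNWZ} persists in the following form, in which $\Im(m(i))$ need not be boundedly invertible.

\begin{theorem}\label{t3.1}
The operator $\Im(m(i))$ is nonnegative and injective, and there is a unitary operator $U:\cH\to\cN_i$ such that for $z\in\bbC\backslash\bbR$,
\begin{equation}\label{3.2}
[\Im(m(i))]^{1/2}\,U^*M^{Do}_{H,\cN_i}(z)U\,[\Im(m(i))]^{1/2}=m(z)-\Re(m(i)).
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{2.5}, $((H-\ol z)f,\gamma(z)h)=(f(x_0),h)$ for $f\in\dom(H)$. That is,
\begin{equation}\label{3.3}
\gamma(z)^*F=[(H-\ol z)^{-1}F](x_0),\qquad F\in L^2.
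\end{equation}
So $\gamma(z)$ does not depend on the choice of $\psi_0$. Moreover, $\ker(\gamma(i)^*)=\ran(\dot H+i)$, whence $\cN_i=\ol{\ran(\gamma(i))}$. The resolvent identity gives
\begin{equation}\label{3.4}
\gamma(z)-\gamma(\zeta)=(z-\zeta)(H-z)^{-1}\gamma(\zeta),\qquad m(z)-m(\zeta)=(z-\zeta)\gamma(\ol z)^*\gamma(\zeta).
\end{equation}
From \eqref{3.1} and \eqref{3.3},
\begin{align*}
(h,m(z)h)&=\big[(h,\psi_0(x_0))-(\psi_0,T\psi_0)\big]+z\|\psi_0\|_2^2\\
&\quad+\big((T-\ol z)\psi_0,(H-z)^{-1}(T-z)\psi_0\big).
\end{align*}
The bracket is real by \eqref{2.5}. Hence $m(\ol z)=m(z)^*$, and $\Im(m(i))=\gamma(i)^*\gamma(i)$. Since $\gamma(i)$ is injective, its polar decomposition $\gamma(i)=U[\Im(m(i))]^{1/2}$ defines a unitary $U:\cH\to\cN_i$. By \eqref{3.4}, the left-hand side of \eqref{3.2} equals
\[
z\Im(m(i))+(z+i)\gamma(i)^*[\gamma(z)-\gamma(i)]=m(z)-m(-i)-i\Im(m(i)),
\]
which is $m(z)-\Re(m(i))$.
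\end{proof}

\section{Uniqueness in the Cauchy Problem in the Absence of Cascades}\label{s4}

We start with a local estimate.

\begin{lemma}\label{l4.1}
There is an absolute constant $C_0$ with the following property. Let $J=[a,b]$, $s\ge2$, $a+1/s\le y\le b-1/s$, and $0\le d\le\min(s/2,\dist(s,\Sigma))$. Suppose that $\Theta(J,s)\le\delta$ and $\kappa_J(s)\le\delta$, where $\delta\le1/12$. Let $u\in\cE(J)$ satisfy
\[
-u''+Au=Wg,\qquad\|g(x)\|\le\|W(x)u(x)\|,\qquad\|u(x)\|\le e^{s(x-y)}
\]
on $J$. Then, with $J'=[a,a+1/s]\cup[b-1/s,b]$,
\begin{equation}\label{4.1}
\|u(y)\|\le C_0\Big(\delta+\max_{x\in J'}e^{-s(x-y)-d|x-y|}\|u(x)\|\Big).
\end{equation}
\end{lemma}

\begin{proof}
Translate so that $y=0$. Choose $\chi\in C_0^\infty((a,b))$ with $0\le\chi\le1$, $\chi=1$ on $[a+1/s,b-1/s]$, $|\chi'|\le Cs$, and $|\chi''|\le Cs^2$. Put
\[
\vartheta=e^{-sx}\chi,\quad v=\vartheta u,\quad\Pi=E_A((4s^2,\infty)),\quad v_1=\Pi v,\quad \mathfrak e=\|v_1'\|_2^2+\|\Lambda v_1\|_2^2.
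\]
Since $\|v(x)\|\le1$, Lemma \ref{l2.3} gives
\begin{equation}\label{4.2}
\|Wv\|_2^2\le\int_Jw(\,\cdot\,,2s)+\|Wv_1\|_2^2\le4s\delta+3\delta\mathfrak e.
\end{equation}
Test \eqref{2.4} with $\vartheta^2P_n\Pi u$, take real parts, and let $n\to\infty$. This yields
\begin{align*}
\mathfrak e=\int_J(\vartheta')^2\|\Pi u\|^2+\Re\int_J(Wv_1,\vartheta g)
&\le2s^2\|v_1\|_2^2+2\int_J(\chi')^2+\|Wv\|_2^2\\
&\le\tfrac12\mathfrak e+Cs+3\delta\mathfrak e.
\end{align*}
Thus $\mathfrak e\le Cs$, and by \eqref{4.2},
\begin{equation}\label{4.3}
\|\vartheta g\|_2^2\le\|Wv\|_2^2\le Cs\delta.
\end{equation}

Next, introduce a fundamental solution of $-(d^2/dx^2)+\lambda$ by
\[
K(x,\lambda)=\begin{cases}(2\lambda^{1/2})^{-1}e^{-\lambda^{1/2}|x|},&\lambda>s^2,\\
\lambda^{-1/2}\sinh(\lambda^{1/2}\min(x,0)),&\lambda\le s^2.\end{cases}
\]
For $\lambda\in\sigma(A)$ and $x\ne0$,
\begin{equation}\label{4.4}
s|K(x,\lambda)|+|\partial_xK(x,\lambda)|\le3e^{-sx-d|x|}.
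\end{equation}
For $\lambda\ge s^2/4$ this follows from $|\lambda^{1/2}-s|\ge d$. For $\lambda<s^2/4$, including all negative $\lambda$, it follows from $|\partial_xK|\le e^{s|x|/2}$ and $K=0$ for $x\ge0$.

With $\mu=[\max(\lambda,1)]^{1/2}$, we claim that
\begin{equation}\label{4.5}
\int_Jdx\,e^{2sx}w(x,\mu)K(x,\lambda)^2\le C\delta/s,\qquad\lambda\in\sigma(A).
\end{equation}
For $\mu\le2s$, use \eqref{4.4} and $\int_Jw(\,\cdot\,,2s)\le4s\delta$. For $\mu>2s$, use $e^{2sx}K^2\le e^{-\mu|x|}/(4\mu^2)$ and sum over intervals of length $1/\mu$, on each of which $\int w(\,\cdot\,,\mu)\le\mu\delta$.

Let $h\in\ran(P_n)$ be a unit vector and $f(x)=K(x,A)h$. Pairing the equation for $\chi P_nu$ with $f$ and integrating by parts gives
\[
(h,u(0))=\int_J(e^{sx}Wf,\vartheta g)+\int_{J'}(2\chi'f'+\chi''f,u).
\]
By \eqref{4.3} and \eqref{4.5}, the first term is at most $C\delta$ in modulus. By \eqref{4.4}, the second is at most $C$ times the maximum in \eqref{4.1}. Such vectors $h$ are dense in the unit sphere, and \eqref{4.1} follows.
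\end{proof}

The next lemma is the only place where the absence of cascades enters.

\begin{lemma}\label{l4.2}
Suppose that $(A,w)$ admits no cascade. Let $J_0=[c,c+1]\subset[x_0,\infty)$ and $\eps,L>0$. For every sufficiently large $s_*$ there is a nonincreasing step function $S:J_0\to[s_*,\infty)$ with the following property. If $J\subseteq J_0$ is a compact interval and $\int_Jdx\,|S(x)-\mu|<L$ for some $\mu\in\Sigma$, then
\begin{equation}\label{4.6}
S(x)\le2S(y),\qquad\Theta(J,S(y))\le5\eps,\qquad x,y\in J.
\end{equation}
\end{lemma}

\begin{proof}
Put $a_0=c+1$ and $s_1=s_*$. Given $a_{k-1}$ and $s_k$, call a compact interval $I\subseteq[c,a_{k-1}]$ \emph{eligible} at step $k$ if
\[
\Theta(I,s_k)=\eps,\qquad|I|\dist(s_k,\Sigma)\le L.
\]
If there is none, stop. Otherwise, by compactness, there is an eligible $I_k=[a_k,b_k]$ with largest left endpoint, and we put $s_{k+1}=s_k+2L/|I_k|$. By \eqref{2.1} and \eqref{2.2}, for large $s_*$ one has $s_k|I_k|\ge5L$ at every step. Hence $s_k+2L\le s_{k+1}\le\sqrt2\,s_k$.

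Suppose that the process never stops, and let $\mu_k\in\Sigma$ be nearest to $s_k$. The sequence $\mu_k$ is nondecreasing, and $|\mu_k-s_k|\le L/|I_k|\le s_k/5$. So $\mu_k\to\infty$, and $\Theta(I_k,\mu_k)\ge\eps/2$ by \eqref{2.2}. Since $|\mu_{k+1}-s_{k+1}|\le|\mu_k-s_{k+1}|$,
\[
\mu_{k+1}-\mu_k\le2|s_{k+1}-\mu_k|\le6L/|I_k|.
\]
Deleting the indices with $\mu_{k+1}=\mu_k$ leaves a cascade, a contradiction.

So the process stops at some step $n$. Let $S$ be the right-continuous step function with $S(c+1)=s_1$ which, read from right to left, jumps from $s_k$ to $s_{k+1}$ at the midpoint of $I_k$, $1\le k<n$. For every real $\mu$,
\[
\int_{I_k}|S-\mu|\ge\tfrac12|I_k|(s_{k+1}-s_k)=L.
\]
Therefore an interval $J$ as in the statement contains no $I_k$. Put $G_k=[b_k,a_{k-1}]$, $b_n=c$, and $I_0=I_n=\emptyset$. Then $J\subseteq I_k\cup G_k\cup I_{k-1}$ for some $k\le n$. On $J$, $S$ takes values in $\{s_{k-1},s_k,s_{k+1}\}$, which proves the first inequality in \eqref{4.6}.

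Since $S=s_k$ on $G_k$, one has $|J\cap G_k|\dist(s_k,\Sigma)\le L$. It follows that $\Theta(J\cap G_k,s_k)<\eps$. Otherwise $G_k$ would contain an interval eligible at step $k$, contradicting the choice of $I_k$ if $k<n$, and the stopping rule if $k=n$. By \eqref{2.2}, $\Theta(J,s_k)\le(2+\sqrt2)\eps$, and $\Theta(J,S(y))\le\sqrt2(2+\sqrt2)\eps\le5\eps$.
\end{proof}

\begin{theorem}\label{t4.3}
Suppose that $(A,w)$ admits no cascade. Let $u\in\cE_{\loc}$ satisfy
\[
-u''+Au=Wg,\qquad u(x_0)=u'(x_0)=0,
\]
where on each compact interval $\|g(x)\|\le C\|W(x)u(x)\|$ a.e. Then $u=0$.
\end{theorem}

\begin{proof}
Extend $u$ and $g$ by $0$, and $w$ by $1$, to the left of $x_0$; the equation persists. Suppose $u\ne0$, and let $c=\min\supp(u)$. Multiplying $w$ by a constant, we may assume $C=1$ on $[c-1,c+1]$. Fix $M\ge2$ and $0<\eps\le1/72$ with
\begin{equation}\label{4.7}
C_0\big(6\eps+e^{2-M}\big)<1.
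\end{equation}
Take $S$ from Lemma \ref{l4.2} with $L=5M$. Here $s_*\ge\max(4,\min\Sigma)$ is so large that $\kappa_{[c-1,c+1]}(s_*)\le\eps$; it will be enlarged once more below.

Put $\phi(x)=\int_c^xS$. Let $y$ be a maximum point of $e^{-\phi}\|u\|$ on $[c,c+1]$, and normalize $u$ so that $\|u(y)\|=1$. Put $s=S(y)$, let $\mu\in\Sigma$ be nearest to $s$, and let $d=|s-\mu|/2\le s/2$. Define
\[
D(x)=d|x-y|+\bigg|\int_y^x|S-s|\,\bigg|,\qquad N(x)=e^{-s(x-y)-d|x-y|}\|u(x)\|.
\]
As $S$ is nonincreasing, on $[c,c+1]$ one has
\begin{equation}\label{4.8}
\|u(x)\|\le e^{\phi(x)-\phi(y)}\le e^{s(x-y)},\qquad N(x)\le e^{-D(x)}.
\end{equation}

Fix $x_1\in(c,c+\frac12)$ with $u(x_1)\ne0$, independently of $s_*$. For $x\in[c+\frac34,c+1]$,
\[
e^{s(x-y)}\ge e^{\phi(x)-\phi(x_1)}e^{\phi(x_1)-\phi(y)}\ge e^{s_*/4}\|u(x_1)\|.
\]
The ratio $\max_{[c,c+1]}\|u\|/\|u(x_1)\|$ does not depend on the normalization. So for large $s_*$,
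\begin{equation}\label{4.9}
N(x)\le e^{-M},\qquad x\in[c+\tfrac34,c+1].
\end{equation}
In particular $y<c+\frac34$, because $N(y)=1$.

Let $[a',b]=\{x\in[c,c+1]\,|\,D(x)\le M\}$. Then
\[
\int_{a'}^b|S-\mu|\le2D(a')+2D(b)<L.
\]
By \eqref{4.6}, $\Theta([a',b],s)\le5\eps$, and $|D'|\le2s$ on $[a',b]$. Put $a=a'$ if $a'>c$, and $a=c-1/s$ otherwise. In either case $\Theta([a,b],s)\le6\eps$.

If $b<c+1$, then $D(b)=M$. Hence $b-y\ge1/s$, and $N\le e^{2-M}$ on $[b-1/s,b]$ by \eqref{4.8}. If $b=c+1$, the same two facts follow from \eqref{4.9}. Likewise $y-a\ge1/s$ and $N\le e^{2-M}$ on $[a,a+1/s]$, since either $D(a)=M$ or $u$ vanishes on that interval. Lemma \ref{l4.1} with $\delta=6\eps$ now gives $1\le C_0(6\eps+e^{2-M})$, contradicting \eqref{4.7}.
\end{proof}

\section{Potentials Generated by a Cascade}\label{s5}

We now show that every cascade hides an eigenvalue from the $m$-function.

\begin{theorem}\label{t5.1}
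Suppose that $(A,w)$ admits a cascade. Then there exist $Q,\wti Q\in\cQ(A,w)$, both equal to the same constant bounded operator for large $x$, such that:\\
$(i)$ The minimal operator $T_0$ for $Q$ has the eigenvalue $0$.\\
$(ii)$ The self-adjoint operators $T_N$ and $\wti T_N$ have the same $m$-function, while
\[
\dim\ker\big(\wti T_N\big)<\dim\ker(T_N)<\infty.
\]
\end{theorem}

\begin{proof}
Write $\kappa=\kappa_{[x_0,b_1]}$. By \eqref{1.4} and \eqref{2.2},
\begin{equation}\label{5.1}
\mu_k|I_k|\to\infty,\qquad\mu_{k+1}/\mu_k\to1.
\end{equation}
We discard finitely many initial terms as needed, so that in particular $\mu_1\ge2$ and $\mu_{k+1}\le2\mu_k$. Constants do not depend on $k$.

\emph{Step 1: Eigenvectors.} Choose disjoint open intervals $\Delta_k\ni\mu_k^2$ of length at most $1$, and unit vectors $e_k\in\ran(E_A(\Delta_k))$. Let $\wti A=\varpi(A)$, where $\varpi=\mu_k^2$ on $\Delta_k$ and $\varpi(\lambda)=\lambda$ elsewhere. Then $\|\wti A-A\|\le1$ and $\wti Ae_k=\mu_k^2e_k$. The closed span $\cH_0$ of the $e_k$ reduces $\wti A$.

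\emph{Step 2: Cutoffs adapted to $w$.} Fix $c_1>0$. Let $J\subseteq[x_0,b_1]$ be a compact interval with $\Theta(J,\mu)\ge c_1\ge8\kappa(\mu)$. We claim there is $\zeta\in W^{2,1}_{\loc}(\bbR;\bbR)$, equal to $0$ left of $J$ and to $1$ right of $J$, with
\begin{equation}\label{5.2}
0\le\zeta'\le C\mu,\qquad|\zeta''+2\mu\zeta'|\le Cw(x,\mu),
\end{equation}
where $C$ depends only on $c_1$.

Choose $t\in J$ so that $F(x)=\sgn(t-x)w(x,\mu)$ satisfies $\int_Je^{2\mu x}F=0$, and put $F=0$ outside $J$. The function
\[
\varrho(x)=\int_{-\infty}^xdx'\,e^{-2\mu(x-x')}F(x')
\]
is nonnegative, is supported in $J$, and solves $\varrho'+2\mu\varrho=F$. Summing over intervals of length $1/\mu$ gives $\varrho\le2\mu\kappa(\mu)$. By the choice of $t$, the integral of $w(\,\cdot\,,\mu)$ over the part of $J$ to the right of $t$ is at most $\varrho(t)$. Consequently,
\[
2\mu\int\varrho=\int F\ge\mu[\Theta(J,\mu)-4\kappa(\mu)]\ge\mu c_1/2.
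\]
So $\zeta(x)=\int_{-\infty}^x\varrho\big/\int\varrho$ satisfies \eqref{5.2}.

\emph{Step 3: The eigenfunction.} Split $I_k$ into two intervals with equal values of $\Theta(\,\cdot\,,\mu_k)$. Step 2 provides $\zeta_k$ for the left interval with $\mu=\mu_k$, and $\xi_k$ for the right interval with $\mu=\mu_{k+1}$. Put $a_0=b_1$, $\alpha_1=1$, and $\alpha_{k+1}=\alpha_ke^{-\mu_{k+1}(a_k-a_{k+1})}$. On $[a_k,a_{k-1}]$ define
\[
u(x)=\alpha_k\big[\zeta_k(x)e^{\mu_k(x-a_k)}e_k+(1-\xi_k(x))e^{\mu_{k+1}(x-a_k)}e_{k+1}\big].
\]
These pieces join in a $C^1$ fashion. Continue $u$ to $[b_1,\infty)$, again in a $C^1$ fashion, as a smooth positive multiple of $e_1$ which equals $e^{-\mu_1x}e_1$ for large $x$. Put $u=0$ on $[x_0,c]$, where $c=\lim a_k$.

At each point, $\zeta_k=1$ or $\xi_k=0$. Also, the two exponentials are comparable on $I_k$, by \eqref{1.4}. So $\|u(x)\|$ is comparable to $\alpha_ke^{\mu_k(x-a_k)}$ on $[a_k,a_{k-1}]$. For $k\ge2$, \eqref{5.2} then gives $\|u'\|+\|\Lambda u\|\le C\mu_k\alpha_{k-1}$ on this interval. By \eqref{5.1}, $\alpha_{k+1}/\alpha_k\to0$ and $\mu_k\alpha_{k-1}\to0$. Hence $u\in C^1\cap\cE_{\loc}\cap L^2$ and $u(x_0)=u'(x_0)=0$.

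For $x>c$ put $f=u''-\wti Au$. By \eqref{5.2},
\begin{equation}\label{5.3}
\|f(x)\|\le Cw(x,\mu_k)\|u(x)\|\quad\text{a.e.\ on }I_k.
\end{equation}
Between the $I_k$, and for large $x$, one has $f=0$. On $[b_1,\infty)$ one has $\|f\|\le C\|u\|$. Define $Q_0(x)=0$ for $x\le c$, and otherwise
\[
Q_0=\frac{fu^*+uf^*}{\|u\|^2}-\frac{(u,f)}{\|u\|^4}\,uu^*.
\]
Since $(u,f)$ is real, $Q_0$ is symmetric. Moreover $Q_0u=f$ and $\|Q_0\|\le3\|f\|/\|u\|$.

On $I_k$, $Q_0$ acts in the span of $e_k$ and $e_{k+1}$, which lies in $\ran(E_\Lambda([\mu_k/2,\infty)))$. As $w(x,\mu_k)\le4w(x,\mu)$ for $\mu\ge\mu_k/2$, \eqref{5.3} yields $|(h,Q_0(x)h)|\le C\|W(x)h\|^2$. Thus
\[
Q=(\wti A-A)+Q_0\in\cQ(A,w).
\]
The equation $\tau u=0$ holds for $x>c$. It also holds across $c$, because for each $n$ both $P_nu$ and $P_nQu$ vanish near $c$. This proves $(i)$.

\emph{Step 4: The kernel is finite-dimensional.} By Lemma \ref{l2.4}, $T_N$ is self-adjoint. Let $\psi\in\ker(T_N)$. Its component in $\cH_0^\perp$ solves $-\psi''+\wti A\psi=0$, $\psi'(x_0)=0$. Since $\cosh(\lambda^{1/2}(x-x_0))$ is never square integrable, this component vanishes. So $\psi$ is $\cH_0$-valued.

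Let $Q_0=0$ on $[R,\infty)$. There $\psi(x)=\exp(-(x-R)\wti A^{1/2})\psi(R)$, so $\|\psi\|_2\le C\|\psi\|_{L^2(J)}$ with $J=[x_0,R+1]$. The restriction map $\ker(T_N)\to\cE(J)$ is bounded. As $\wti A$ has compact resolvent in $\cH_0$, the $\cH_0$-valued elements of $\cE(J)$ embed compactly into $L^2(J)$. Hence the unit ball of $\ker(T_N)$ is compact.

\emph{Step 5: Removal of $u$.} We use double commutation (cf.\ \cite{GT96} for the scalar case). Put
\[
\rho(x)=\int_x^\infty\|u\|^2,\qquad\wti u=u/\rho,\qquad Y=2(\wti uu^*)',\qquad\wti Q=Q+Y.
\]
The operator $Y(x)$ is symmetric and uniformly bounded, and it vanishes for large $x$. So $\wti Q\in\cQ(A,w)$ and $\wti T_N$ is self-adjoint. With $(1/\rho)'=\|u\|^2/\rho^2$ and $(u,u')\in\bbR$, one computes
\[
\tau\wti u=-2(1/\rho)'u'-(1/\rho)''u=-Y\wti u,\qquad\text{that is,}\quad\wti\tau\wti u=0.
\]

Let $T\psi=z\psi$, and put $F(x)=\int_{x_0}^x(u,\psi)$ and $\wti\psi=\psi+F\wti u$. Green's formula on $[x_0,x]$ gives $(u',\psi)-(u,\psi')=zF$. (Only $E_A((1,\infty))\psi\in W^{1,2}_{\loc}$ enters these scalar products.) Therefore
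\begin{equation}\label{5.4}
\wti\tau\wti\psi=z\psi+Y\psi-2F'\wti u'-F''\wti u=z\psi+[(u',\psi)-(u,\psi')]\wti u=z\wti\psi.
\end{equation}
For nonreal $z$, \eqref{2.5} gives $F(\infty)=0$. Thus for large $x$,
\[
\|F(x)\wti u(x)\|\le C\int_x^\infty dx'\,e^{-\mu_1(x'-x)}\|\psi(x')\|,
\]
and $\wti\psi\in L^2$ by Young's inequality. The Cauchy data of $\psi$ and $\wti\psi$ at $x_0$ agree. Taking $\psi=\gamma(z)h$ shows that $\wti m(z)=m(z)$.

Finally, repeat the calculation \eqref{5.4} with $(u,\wti u,Y)$ replaced by $(\wti u,-u,-Y)$. Together with Young's inequality, it shows that
\[
\wti\psi\longmapsto\wti\psi-u\int_{x_0}^x(\wti u,\wti\psi)
\]
maps $\ker(\wti T_N)$ into $\ker(T_N)$. This Volterra map is injective on continuous functions, and the preimage of $u$ is $\rho(x_0)\wti u\notin L^2$. So $u$ is not in the image of $\ker(\wti T_N)$, which proves $(ii)$.
\end{proof}

\section{Complete Non-Self-Adjointness and Donoghue-Type $m$-Functions}\label{s6}

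\subsection{The half-line case}
We are now ready for our principal result.

\begin{theorem}\label{t6.1}
Assume Hypothesis \ref{h2.1}. Then the following are equivalent:\\
$(i)$ $(A,w)$ admits no cascade.\\
$(ii)$ For every $Q\in\cQ(A,w)$, the minimal operator $T_0$ is completely non-self-adjoint.\\
$(iii)$ For every $Q\in\cQ(A,w)$, $T_0$ has no eigenvalues.\\
$(iv)$ For every $Q\in\cQ(A,w)$ and every realization $H$, the subspace $\cN_i$ is generating. In particular, $H$ is unitarily equivalent to multiplication by $\lambda$ in \eqref{1.3}.\\
$(v)$ Any two Neumann realizations with potentials in $\cQ(A,w)$ and the same $m$-function are unitarily equivalent.
\end{theorem}

\begin{proof}
Theorem \ref{t4.3}, with $g=zW^{-1}u-BWu$, shows that $(i)$ implies $(iii)$. By Theorem \ref{t5.1}, each of $(iii)$ and $(v)$ implies $(i)$.

$(i)\Rightarrow(ii)$. Suppose that $H_1\subseteq T_0$ is self-adjoint in a closed subspace $\cK\ne\{0\}$. Choose $R>0$ and $0\ne f\in\ran(E_{H_1}([-R,R]))$, and put $u_j=(2R)^{-j}H_1^jf$, $j\ge0$. Then $T_0u_j=2Ru_{j+1}$, and the graph norms of the $u_j$ are $O(2^{-j})$. By the closed graph theorem, $\|u_j\|_{\cE(J)}=O(2^{-j})$ for each compact $J$.

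Consider the Hilbert space $\bigoplus_{j\ge0}\cH$, with $\mathbf A=\bigoplus A$ and $\mathbf W=\bigoplus W$. The function $\mathbf u=(u_j)_{j\ge0}$ belongs to the corresponding space $\cE_{\loc}$, has vanishing Cauchy data at $x_0$, and satisfies
\[
-\mathbf u''+\mathbf A\mathbf u=\mathbf W\mathbf g,\qquad g_j=2RW^{-1}u_{j+1}-BWu_j.
\]
Here $\|\mathbf g(x)\|\le(2R+\|B(x)\|)\|\mathbf W(x)\mathbf u(x)\|$. Since $\sigma(\mathbf A)=\sigma(A)$, the pair $(\mathbf A,w)$ admits no cascade. Theorem \ref{t4.3} gives $\mathbf u=0$, so $f=0$, a contradiction.

$(ii)\Rightarrow(iv)$. Let $\cK$ be the orthogonal complement of all $g(H)v$, $g\in C_b(\bbR)$, $v\in\cN_i$. Then $\cK$ reduces $H$, and $\cK\subseteq\cN_i^\perp=\ran(\dot H+i)$. So the domain $(H+i)^{-1}\cK$ of the part of $H$ in $\cK$ lies in $\dom(T_0)$. By $(ii)$, $\cK=\{0\}$.

$(iv)\Rightarrow(v)$. As $[\Im(m(i))]^{1/2}$ has dense range, \eqref{3.2} shows that $m$ determines $U^*M^{Do}_{H,\cN_i}U$. It therefore determines the measure $U^*\Omega^{Do}_{H,\cN_i}U$, and hence the model \eqref{1.3} up to unitary equivalence.
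\end{proof}

\subsection{The full-line case}
Now let Hypothesis \ref{h2.1} hold with $\bbR$ in place of $[x_0,\infty)$. Define $T$ in $L^2(\bbR)$ as before, and let $T_0$ be its restriction to $u(x_0)=u'(x_0)=0$. For a self-adjoint $H\subseteq T$ put $\dot H=H\cap T_0$. This operator is closed and densely defined by the proof of Lemma \ref{l2.5}\,$(ii)$, applied on each half-line.

\begin{corollary}\label{c6.2}
The full-line operator $T_0$ is completely non-self-adjoint for all $Q\in\cQ(A,w)$ if and only if neither $w(x,\mu)$ nor $w(2x_0-x,\mu)$, $x\ge x_0$, admits a cascade with $A$. In this case every self-adjoint $H\subseteq T$ is unitarily equivalent to multiplication by $\lambda$ in \eqref{1.3}.
\end{corollary}

\begin{proof}
For sufficiency and the last assertion, repeat the proofs of $(i)\Rightarrow(ii)\Rightarrow(iv)$, applying Theorem \ref{t4.3} to $\mathbf u$ on both sides of $x_0$. For necessity, extend the eigenfunction of Theorem \ref{t5.1} by zero to the other half-line.
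\end{proof}

\subsection{Integral tests}
We return to the half-line. Let $1\le p\le\infty$, and let $\omega:[1,\infty)\to[1,\infty)$ be nondecreasing, with
\begin{equation}\label{6.1}
\omega(\lambda)/\lambda\downarrow0,\qquad\omega(\lambda)=O\big(\lambda^{1-1/(2p)}\big)\quad\text{as }\lambda\to\infty.
\end{equation}
For $1\le q\in L^p_{\loc}([x_0,\infty))$, the majorant $w(x,\mu)=q(x)\omega(\mu^2)$ satisfies Hypothesis \ref{h2.1}, by H\"older's inequality.

\begin{theorem}\label{t6.3}
Assume \eqref{6.1}. The statements of Theorem \ref{t6.1} hold for all $1\le q\in L^p_{\loc}([x_0,\infty))$ if and only if one of the following is true:\\
$(a)$ $1\le p\le2$.\\
$(b)$ $2<p<\infty$ and \eqref{1.5} holds.\\
$(c)$ $p=\infty$, and
\[
\int_1^\infty\frac{\lambda^{1/2}\,d\lambda}{\omega(\lambda)^2}=\infty\quad\text{or}\quad\limsup_{\lambda\to\infty}\frac{\dist(\lambda,\sigma(A))}{\omega(\lambda)}=\infty.
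\]
\end{theorem}

\begin{proof}
Put $\beta(\mu)=\omega(\mu^2)/\mu$ and $d(\mu)=\dist(\mu,\Sigma)$. Then $\beta(\mu)=O(\mu^{1-1/p})$, $\beta(\mu)=o(\mu)$, and $\beta$ changes by at most a factor $2$ on each interval $[\mu,2\mu]$. For large $\mu$, $1+d(\mu)/\beta(\mu)$ is comparable to $1+\dist(\mu^2,\sigma(A))/\omega(\mu^2)$. So, for $p>2$, the failure of $(b)$ or $(c)$ means, respectively,
\begin{equation}\label{6.2}
\int_1^\infty d\mu\,\frac{(\beta+d)^{p-2}}{\beta^p}<\infty,\qquad\text{or}\qquad\int_1^\infty\frac{d\mu}{\beta^2}<\infty\ \text{ and }\ d=O(\beta).
\end{equation}
Below we write $\beta_k=\beta(\mu_k)$ and $g_k=\mu_{k+1}-\mu_k$.

Suppose that some $q$ admits a cascade. For finite $r\in[1,p]$, H\"older's inequality and \eqref{1.4} give
\begin{equation}\label{6.3}
\beta_k^{-r}|I_k|^{1-r}\le C\int_{I_k}q^r,
\end{equation}
and the right-hand side is summable. If $p\le2$, take $r=p$. By \eqref{5.1}, for large $k$,
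\[
g_k/\mu_k\le C(\mu_k|I_k|)^{-1}\le C(\mu_k|I_k|)^{1-p}\le C\int_{I_k}q^p.
\]
This is impossible, since $\sum_k g_k/\mu_k=\infty$. If $p>2$, then \eqref{6.3} shows that $\sum_kg_k^{r-1}\beta_k^{-r}<\infty$ for $r=2$, and also for $r=p$ when $p$ is finite. If $p=\infty$, one has in addition $g_k\le C/|I_k|\le C\beta_k$. As $d\le g_k$ on $[\mu_k,\mu_{k+1}]$ and $\mu_{k+1}/\mu_k\to1$, \eqref{6.2} follows.

Conversely, let $p>2$ and assume \eqref{6.2}. We first note that $d(\mu)=o(\mu)$. This is clear for $p=\infty$. For $p<\infty$, if $d(\mu)\ge\eps\mu$ for arbitrarily large $\mu$, each interval $[\mu,(1+\eps/2)\mu]$ would contribute at least a fixed positive amount to the integral in \eqref{6.2}.

In particular, $\Sigma$ is unbounded. Pick $\mu_1\in\Sigma$, and let $\mu_{k+1}$ be the least point of $\Sigma$ in $[\mu_k+\beta_k,\infty)$. Then $g_k\ge\beta_k\ge1/\mu_k$, so $\mu_k\to\infty$. Since $(\mu_k+\beta_k,\mu_{k+1})$ contains no point of $\Sigma$,
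\[
\beta_k+d(\mu)\ge g_k/4,\qquad\mu\in[\mu_k+g_k/2,\ \mu_k+3g_k/4].
\]
This implies $g_k=o(\mu_k)$. For $p<\infty$, \eqref{6.2} then gives $\sum_kg_k^{p-1}\beta_k^{-p}<\infty$. For $p=\infty$, it gives $g_k=O(\beta_k)$ and $\sum_kg_k\beta_k^{-2}<\infty$. In both cases $\sum_k1/g_k<\infty$, because $g_k\ge\beta_k$.

Place adjacent intervals $I_k$ of length $1/g_k$ from right to left, accumulating at $x_0$. Put $q=g_k/\beta_k$ on $I_k$ and $q=1$ elsewhere. Then $1\le q\in L^p_{\loc}$, $g_k|I_k|=1$, and $\Theta(I_k,\mu_k)=1$. This is a cascade.
\end{proof}

\begin{remark}\label{r6.4}
The following consequences show how the answer depends on $A$.

$(i)$ If $\limsup_{\lambda\to\infty}\dist(\lambda,\sigma(A))/\lambda>0$, then by \eqref{5.1} no majorant admits a cascade. This includes every $A$ that is bounded from above.

$(ii)$ Let $\sigma(A)\cap(0,\infty)=\{k^\ell\,|\,k\in\mathbb N\}$ with $\ell>4$, and let $\omega(\lambda)=\lambda^\theta$ satisfy \eqref{6.1}. For $2<p<\infty$ the exact condition is
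\[
\theta\le1-\frac1{2p}-\frac1\ell\Big(1-\frac2p\Big),
\]
and for $p=\infty$ it is $\theta<1-1/\ell$. Both ranges extend beyond $3/4$.

$(iii)$ Let $\sigma(A)$ contain a half-line $[\lambda_0,\infty)$, as for $-\Delta$ or a Stark operator. For $p>2$ and $\omega(\lambda)=\lambda^{3/4}(\log\lambda)^b$ at infinity, the exact condition is $b\le1/2$. \hfill$\diamond$
\end{remark}

\begin{remark}\label{r6.5}
The criterion concerns the whole class $\cQ(A,w)$. The forms $Q_0(x)$ in Section \ref{s5} have rank at most two, so a cascade need not yield a counterexample within a smaller class, such as multiplication operators. We have not treated perturbations with positive relative bound, nor majorants that grow along the negative spectrum of $A$. \hfill$\diamond$
\end{remark}

\end{document}
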